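\documentclass[11pt,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Electroweak-Scale Leptogenesis with a Single Heavy Neutrino}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that one Majorana neutrino of mass (100--200) GeV and three new scalar doublets with non-degenerate masses of (300--600) GeV can produce the observed baryon asymmetry, with washout included. The CP violation lies in the thermal mass matrix of the doublets, and the asymmetry is obtained analytically.
\end{abstract}

\maketitle

\section{Introduction}

Leptogenesis \cite{FY} traces the baryon-to-entropy ratio of the universe, $Y_B=8.7\times10^{-11}$ \cite{Planck}, to the heavy neutrinos of the see-saw mechanism. Its simplest form needs at least two of them, with masses above about $10^9$ GeV \cite{DI}. Kayser and Segre \cite{KS} proposed that a single neutrino $N$ of mass (100--200) GeV could suffice, with no mass degeneracy, if CP is violated by the quartic couplings of extra Higgs doublets.

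Their estimate of the decay asymmetry, $\epsilon_{CP}\sim10^{-6}$, relies on a doublet $\phi_3$ that is somewhat heavier than $N$ and has a Yukawa coupling $y_3={\cal O}(1)$. The decay $N\to L\phi_3$ is then closed, but $\phi_3\to N\bar L$ is open. For $M_{\phi_3}=300$ GeV and $M_N=200$ GeV its width is
\beq
\Gamma=\frac{y_3^2M_{\phi_3}}{16\pi}\left(1-\frac{M_N^2}{M_{\phi_3}^2}\right)^2\simeq 2\,y_3^2\ \mathrm{GeV}~.
\eeq
The expansion rate,
\beq
H=\frac{T^2}{M_0}~,\qquad M_0=\frac{m_{Pl}}{1.66\sqrt{g_*}}\simeq6.7\times10^{17}\ \mathrm{GeV}\quad(g_*\simeq120)~,
\eeq
is only $6\times10^{-14}$ GeV at $T=M_N$. Thus $N$ follows its equilibrium abundance to about one part in $10^{13}$, and its slow CP-violating decays give an asymmetry of order $10^{-21}$ or less. This is an instance of a known difficulty: at low temperature, the couplings that make $\epsilon_{CP}$ large also restore equilibrium \cite{Racker13}.

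With two or more singlet neutrinos there are several ways around the difficulty. The singlets may be nearly degenerate \cite{PU}, or they may oscillate while being produced \cite{ARS,DG}. A massive inert doublet permits non-degenerate singlets down to 1.3 TeV \cite{Racker24}. A singlet scalar lowers the scale further \cite{LR}, and Spalding has recently obtained the observed asymmetry in this way with three neutrinos at 40, 200 and 1000 GeV \cite{Spalding}. Li and Pilaftsis find that lepton-doublet coherences allow two non-degenerate GeV-scale singlets \cite{LP}. In all of these schemes the CP-odd source involves two different singlets.

With one singlet the known options are more limited. Schemes based on the decays of extra doublets put those doublets at or above the TeV scale \cite{Troika,MWY}, and the model of Ref.~\cite{AD} uses an inflaton condensate. The closest work to ours is that of Garbrecht \cite{G1}, in which one heavy neutrino induces flavor coherence between two light extra doublets. It succeeds only if their squared masses differ by less than $3\times10^{-14}\,\mathrm{GeV}^2\,(M_N/\mathrm{GeV})^3$. An ordinary electroweak splitting of $10^5$ GeV$^2$ therefore requires $M_N\gtrsim10^6$ GeV.

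In this paper we give a mechanism that works for such a splitting with $M_N=150$ GeV, four orders of magnitude lower. To our knowledge it is the first thermal mechanism with one singlet that survives washout when all new masses are non-degenerate and below 1 TeV. It has three costs. It needs one more doublet than Ref.~\cite{KS}. The quartic couplings must respect a flavor symmetry up to terms of order $10^{-7}$. Finally, the universe must start at $T\gtrsim10^8$ GeV with $N$ absent, because the seed asymmetry is made near $10^6$ GeV, although no particle has a mass near that scale.

Several ingredients come from earlier work. The use of quartic couplings with a single $N$ is from Ref.~\cite{KS}, the sourcing of scalar coherence by $N$ is from Ref.~\cite{G1}, and the use of the epoch of singlet production is from Ref.~\cite{ARS}. The action of flavor-blind interactions on coherence was worked out in Refs.~\cite{CLRT,Beneke,G2}. It is also known that an asymmetry stored in a hypercharged field, or in another conserved charge, can induce baryon number \cite{AHR,Higgsogenesis,washin}. The new step is to place the CP violation in a thermal mass matrix that is misaligned with the vacuum one. This deposits an asymmetry in a doublet with no Yukawa coupling, where $N$ cannot erase it.

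\section{The four-doublet scenario}

We keep the Standard Model (SM) doublet $\phi$, with $\langle\phi^0\rangle=v=174$ GeV. We add a singlet $N$ and three doublets $\Phi_a$, $a=1,2,3$, which have the hypercharge of $\phi$ and no expectation values. The interactions of $N$ are
\beq
-{\cal L}=h_\alpha\bar L_\alpha\tilde\phi N_R
+y_\alpha\bar L_\alpha(\cos\theta\,\tilde\Phi_1+\sin\theta\,\tilde\Phi_2)N_R
+\tfrac12M_N\overline{N_R^c}N_R+\mathrm{h.c.}
\label{yuk}
\eeq
The couplings $h_\alpha\sim5\times10^{-7}$ give a see-saw mass of the observed size. The three $y_\alpha$ are comparable, and $y\equiv(\sum_\alpha|y_\alpha|^2)^{1/2}$ will turn out to be about $3\times10^{-5}$. We write $\sigma$ for the flavor projector onto $(\cos\theta,\sin\theta,0)$.

With $\Phi^\dagger\Phi\equiv\sum_a\Phi_a^\dagger\Phi_a$, the potential is
\beq
V=V_0+\sum_aM_a^2\,\Phi_a^\dagger\Phi_a
+(\Phi^\dagger\Phi+\rho\,\phi^\dagger\phi)
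(\lambda_1\Phi_1^\dagger\Phi_3+\lambda_2\Phi_2^\dagger\Phi_3+\mathrm{h.c.})~.
\label{pot}
\eeq
Here $V_0$ contains the SM potential and the quartic terms invariant under U(3) rotations of the $\Phi_a$. We take the latter to be ${\cal O}(10^{-2})$, so that they are negligible next to the gauge interactions. The parameter $\rho$ is needed only to let $\Phi_3$ decay at late times. We take $|\rho|\lesssim0.1$ and drop it until Section~\ref{tests}.

This structure is technically natural. For $y=\lambda_i=0$ the U(3) is broken only softly, by the masses. For $\lambda_i=0$ the number of $\Phi_3$ particles minus antiparticles, which we call $X$, is conserved. The relative phase of $\lambda_1$ and $\lambda_2$ violates CP. With only two new doublets there would be a single $\lambda$, whose phase could be removed, and this is why we need three.

We order the masses as
\beq
M_N<M_1<M_3<M_2~.
\eeq
At high temperature each of the six complex components of $\Phi$ has mean square $T^2/12$. Contracting two fields in the last term of \Eq{pot} gives $6+2$ such contributions, so the mass matrix in the plasma is
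\beq
m^2(T)=\begin{pmatrix}M_1^2&0&\frac23\lambda_1T^2\\[2pt]0&M_2^2&\frac23\lambda_2T^2\\[2pt]
\frac23\lambda_1^*T^2&\frac23\lambda_2^*T^2&M_3^2\end{pmatrix}
+(\text{a multiple of the unit matrix})~.
\label{mass}
\eeq
This matrix shows how washout will be avoided. Couplings $\lambda_i\sim10^{-7}$ give scattering rates too small to erase $X$ at the electroweak scale. At $T\sim10^6$ GeV the same couplings give large mixing angles. If $N$ is being produced at that time, the plasma is out of equilibrium just when the mixing is large.

To follow the asymmetry we use flavor density matrices $f$ and $\bar f$ for the $\Phi$ particles and antiparticles, with $\bar f$ transposed so that both transform alike under U(3). They obey \cite{SR,CLRT,Beneke}
\beq
\dot f=-\frac{i}{2E}[m^2,f]+C~,\qquad
\dot{\bar f}=+\frac{i}{2E}[m^2,\bar f]+\bar C~,
\label{qke}
\eeq
where $C$ and $\bar C$ are collision terms. The equilibrium distribution is a function of $m^2$ and drops out of the commutators. For the deviations from it we make the customary approximations of Maxwell-Boltzmann statistics and kinetic equilibrium, which give $\langle1/2E\rangle=1/4T$.

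Let $\delta n$ and $\delta\bar n$ be the deviations of the number density matrices, and let $s$ be the entropy density. In terms of $Q=(\delta n-\delta\bar n)/s$ and $P=(\delta n+\delta\bar n)/s$, the momentum integral of \Eq{qke} is
\begin{align}
\dot Q&=-\frac{i}{4T}[m^2,P]-\frac{\Gamma_N}{4}\{\sigma,Q\}~,\label{Qeq}\\
\dot P&=-\frac{i}{4T}[m^2,Q]-\gamma T\,P-\xi\,\sigma\,\dot Y_N~.\label{Peq}
\end{align}
The $N$ abundance obeys $\dot Y_N=\Gamma_N(Y_N^{eq}-Y_N)$, with $Y_N^{eq}=45/(\pi^4g_*)=3.85\times10^{-3}$. Only the traceless part of $P$ matters. The collision terms have the following origins, and their coefficients are evaluated in the Appendix.

First, the entries of $Q$ are U(3) Noether charges, so gauge interactions cannot change them. They do relax $P$, through pair annihilation, at a rate $\gamma T$ with $\gamma$ of order $10^{-3}$.

Second, each reaction that produces an $N$ destroys or creates one scalar of flavor $\sigma$. The net number destroyed per $N$ is $\xi\gtrsim0.5$. The production rate is $\Gamma_N\simeq6.7\times10^{-3}y^2T$.

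Third, that flavor has four states while $N$ has two. It is therefore absorbed at the rate $\Gamma_N/2$, which gives the anticommutator in \Eq{Qeq}. We have left out of \Eq{Qeq} a term proportional to $\sigma$ times the lepton and $N$ chemical potentials. These are driven by $\Tr\,\sigma Q$, which we will find to vanish through first order in $\lambda_i$. They do not affect $Q_{33}$ at the order we need.

Since $\gamma T$ far exceeds both $H$ and the oscillation frequencies in the epoch of interest, we set $\dot P=0$ and eliminate $P$. It is convenient to define
\beq
\Delta=\frac{M_2^2-M_1^2}{2}~,\qquad
T_*=\left(\frac{M_0\Delta^2}{16\gamma}\right)^{1/5},\qquad
x=\frac{T_*}{T}~,\qquad
\beta_i=\frac{2\lambda_iT_*^2}{3\Delta}~,\qquad
\kappa=\left.\frac{\Gamma_N}{H}\right|_{T_*}.
\label{defs}
\eeq
Then $dt=M_0\,dx/(TT_*)$. Starting from $Y_N=0$, we have $dY_N/dx=Y_N^{eq}\nu(x)$ with $\nu=\kappa e^{-\kappa x}$. Writing
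\beq
Q=\xi\,Y_N^{eq}\,\frac{\Delta}{4\gamma T_*^2}\,Z~,
\label{QZ}
\eeq
we find that Eqs.~(\ref{Qeq}) and (\ref{Peq}) reduce to
\beq
Z'=-[w,R]-\frac\kappa4\{\sigma,Z\}~,\qquad R\equiv[w,Z]-i\nu\sigma~,\qquad
w=\begin{pmatrix}x^2a&\beta\\ \beta^\dagger&0\end{pmatrix},
\label{master}
\eeq
with $Z(0)=0$. Here a prime denotes $d/dx$, $\beta=(\beta_1,\beta_2)^T$, and $a$ is the diagonal $2\times2$ matrix with entries $a_i=(M_i^2-M_3^2)/\Delta$.

To see explicitly how the asymmetry arises, we take $\theta=\pi/4$ and $M_3^2=(M_1^2+M_2^2)/2$. In terms of Pauli matrices acting on flavors 1 and 2, this means $a=-\tau_3$ and $\sigma=(1+\tau_1)/2$. We expand in $\beta$ and keep the leading term of each block:
\beq
Z=\begin{pmatrix}\zeta\,\tau_2&q\\ q^\dagger&Z_{33}\end{pmatrix},
\eeq
where $\zeta$, $q$ and $Z_{33}$ are of order zero, one and two, respectively. Note that $\Tr\,\sigma\tau_2=0$, as anticipated above. The upper left block of the anti-Hermitian matrix $R$ is $2ix^2\zeta\tau_1-i\nu\sigma$, and its upper right block is $-x^2\tau_3q-\zeta\tau_2\beta$. The three blocks of \Eq{master} are therefore
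\begin{align}
\zeta'&=\nu x^2-(4x^4+\kappa/4)\,\zeta~,\label{zeta}\\
q'&=-(x^4+\kappa\sigma/4)\,q+i(3x^2\zeta\,\tau_1-\nu\sigma)\beta~,\label{q}\\
Z_{33}'&=2x^2\,\mathrm{Re}(\beta^\dagger\tau_3q)+2\zeta\,\beta^\dagger\tau_2\beta~.\label{Z33}
\end{align}
Equation (\ref{q}) is solved by $q=-\frac i2[c_+(1+\tau_1)+c_-(1-\tau_1)]\beta$, with real functions $c_\pm$ that obey
\beq
c_+'=-(x^4+\kappa/4)\,c_++\nu-3x^2\zeta~,\qquad c_-'=-x^4c_-+3x^2\zeta~.
\label{cpm}
\eeq
Inserting this in \Eq{Z33} and using $\beta^\dagger\tau_2\beta=2\,\mathrm{Im}(\beta_1^*\beta_2)$, we obtain
\beq
Z_{33}(\infty)=2F(\kappa)\,\mathrm{Im}(\beta_1^*\beta_2)~,\qquad
F(\kappa)=\int_0^\infty dx\,[x^2(c_+-c_-)+2\zeta]~.
\eeq
By Eqs.~(\ref{defs}) and (\ref{QZ}), the asymmetry left in $\Phi_3$ is
\beq
Y_X=\frac29\,\xi\,Y_N^{eq}\,F(\kappa)\,\frac{T_*^2}{\gamma\Delta}\;\mathrm{Im}(\lambda_1^*\lambda_2)~,
\label{YX}
\eeq
up to corrections of relative order $|\beta|^2\equiv\beta^\dagger\beta$. For electroweak masses the factor $T_*^2/\gamma\Delta$ is of order $10^{10}$. The mass of $N$ does not appear.

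It remains to show that $F$ is not small. Define
\beq
G_r(x)=\int_x^\infty du\,u^2\exp\left[-\frac{u^5-x^5}{5}-r(u-x)\right].
\eeq
Integrating \Eq{cpm} gives
\beq
F=\int_0^\infty dx\,\nu\,G_{\kappa/4}+\int_0^\infty dx\,\zeta\left[2-3x^2(G_{\kappa/4}+G_0)\right].
\label{Fsplit}
\eeq
We will need the two numbers
\beq
I_0=\int_0^\infty\! du\,u^2e^{-u^5/5}=\frac{\Gamma(3/5)}{5^{2/5}}=0.782~,\qquad
I_1=\int_0^\infty\! du\,u^3e^{-u^5/5}=\frac{\Gamma(4/5)}{5^{1/5}}=0.844~.
\eeq
In the first term of \Eq{Fsplit} we use $e^{x^5/5}\ge1$ and do the $x$ integral, which gives
\beq
\int_0^\infty dx\,\nu\,G_{\kappa/4}\ge\frac43\int_0^\infty du\,u^2e^{-u^5/5}\left(e^{-\kappa u/4}-e^{-\kappa u}\right)
\ge\frac43\left(I_0\,e^{-\kappa I_1/4I_0}-\frac{2}{\kappa^3}\right).
\eeq
The last step uses Jensen's inequality for the first exponential and $e^{-u^5/5}\le1$ for the second.

For the second term, $u^2\le u^4/x^2$ implies $x^2G_0\le1$. Hence $G_0'=x^2(x^2G_0-1)\le0$, and so $G_{\kappa/4}\le G_0\le I_0$. The square bracket in \Eq{Fsplit} is then at least
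\beq
2-6I_0x^2=2\left(1-\tfrac32I_0x^2\right)^2-\tfrac92I_0^2x^4\ge-\tfrac92I_0^2x^4~.
\eeq
Equation (\ref{zeta}) shows that $\zeta\ge0$, and its integral gives $4\int x^4\zeta\,dx\le\int\nu x^2dx=2/\kappa^2$. Combining these results,
\beq
F(\kappa)\ge\frac43\left(I_0\,e^{-\kappa I_1/4I_0}-\frac{2}{\kappa^3}\right)-\frac{9I_0^2}{4\kappa^2}~.
\label{Fbound}
\eeq
The right side exceeds 0.21, 0.22, 0.15 and 0.09 for $\kappa=3$, 4, 6 and 8. The mechanism is thus efficient when $N$ reaches equilibrium at a few times $T_*$.

The equal spacing of the $M_a^2$ served only to decouple the equations, and is not a resonance condition. To see the trend for other spectra, one may treat the production of $N$ as instantaneous and ignore the anticommutator in \Eq{master}. Then $q_i=-i(\sigma\beta)_i\exp(-a_i^2x^5/5)$, and $F$ is replaced by $\frac12I_0\sin2\theta\,(|a_1|^{-1/5}+|a_2|^{-1/5})$, which depends very weakly on the splittings.

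We next check that $Y_X$ survives, although $N$ is in equilibrium from $T_*$ onward. Let $\Pi$ project onto the eigenvector of $m^2(T)$ that tends to $\Phi_3$. Since $\Pi$ commutes with $m^2$, \Eq{Qeq} gives, for any $P$,
\beq
\frac{d}{dx}\Tr\,\Pi Q=\Tr\,\Pi'Q-\frac\kappa4\Tr\,\{\Pi,\sigma\}Q~.
\eeq
At large $x$, $\Pi'={\cal O}(\beta/x^3)$ and $\Pi\sigma={\cal O}(\beta/x^2)$. Both are integrable, so mixing causes no cumulative loss after $x\sim1$.

What remains is hard scattering through the couplings $\lambda_i$. We show in the Appendix that it multiplies $Y_X$ by $e^{-W}$, where
\beq
W\le\frac{3\,|\lambda|^2M_0}{32\pi^2M_1}~,\qquad|\lambda|^2\equiv|\lambda_1|^2+|\lambda_2|^2~.
\label{W}
\eeq
For $M_1=300$ GeV this reads $W\le2.1\times10^{13}\,|\lambda|^2$.

Finally, the stored asymmetry must be turned into baryon number. Sphalerons decouple at $T\simeq132$ GeV \cite{DRT}. Well before then, the Majorana mass and the couplings $y_\alpha$ violate all three lepton numbers rapidly. Suppose the reactions due to $h_\alpha$ are also in equilibrium. The only conserved abelian charges are then $X$ and hypercharge, so each species $j$ other than $\Phi_3$ has a chemical potential $\mu\,{\cal Y}_j$ proportional to its hypercharge. For the SM fermions, $\sum{\cal Y}^2=10$, $\sum B{\cal Y}=2$ and $\sum L{\cal Y}=-6$. Hypercharge neutrality and the baryon density then read
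\beq
\frac{\mu T^2}{6}\,D+\frac{n_X}{2}=0~,\qquad n_B=2\,\frac{\mu T^2}{6}~,
\eeq
where $D$ is 10 plus the contribution of the scalars. Hence
\beq
n_B=-\frac{n_X}{D}~,\qquad n_L=-3n_B~.
\label{conv}
\eeq
The doublet $\phi$ contributes 1 to $D$. The Boltzmann-suppressed $\Phi_{1,2}$ contribute about 0.3 for the masses used below. The Higgs condensate adds at most $3\langle\phi^0\rangle^2/T^2\simeq2$ at decoupling \cite{KhS,DRT}. We take $D=13$.

Lepton-number violation thus creates the $B-L$ asymmetry in this model, and no amount of it can remove the baryons. If the $h_\alpha$ reactions are instead slow, $B-L$ plus the total $\Phi$ number $n_\Phi$ remains zero. The general relation $n_B=(28\,n_{B-L}+3\,n_\Phi)/79$ \cite{Racker24} then gives $n_B\simeq-0.3\,n_X$. This has the same sign as \Eq{conv} and is larger, so \Eq{conv} is the conservative choice.

Collecting these results, with $\kappa=4$ and the lower values $F=0.22$ and $\xi=0.5$, we find
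\beq
Y_B\simeq4.8\times10^{-11}\left(\frac{-\mathrm{Im}\,\lambda_1^*\lambda_2}{10^{-15}}\right)
\left(\frac{10^{-3}}{\gamma}\right)^{7/5}
\left(\frac{1.35\times10^5\ \mathrm{GeV}^2}{\Delta}\right)^{1/5}e^{-W}~.
\label{YB}
\eeq
As an example we take
\beq
(M_N,M_1,M_3,M_2)=(150,\,300,\,474,\,600)\ \mathrm{GeV}~,\qquad\lambda_2=-i\lambda_1~.
\label{bench}
\eeq
The least certain input is $\gamma$. Two-body annihilation gives $\gamma\simeq4\times10^{-4}$. Bose enhancement and collinear processes, which we have not computed, will raise it. Table~\ref{tab} therefore covers values up to five times larger. In each case the observed asymmetry is reached with small washout and a small expansion parameter $|\beta|^2$. The thermal mass induced by $y$, which we omitted from \Eq{mass}, is below $10^{-3}\Delta$ at $T_*$.

\begin{table}[hbt]
\caption{Couplings that give $Y_B=8.7\times10^{-11}$ for the spectrum of \Eq{bench}. They follow from \Eq{YB}, with $W$ set to its upper bound.}
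\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\gamma$&$T_*$ (GeV)&$y$&$|\lambda|$&$|\beta|^2$&$W$\\ \hline
$4\times10^{-4}$&$1.14\times10^6$&$3.2\times10^{-5}$&$3.2\times10^{-8}$&0.04&0.02\\
$1\times10^{-3}$&$0.95\times10^6$&$2.9\times10^{-5}$&$6.3\times10^{-8}$&0.08&0.08\\
$2\times10^{-3}$&$0.82\times10^6$&$2.7\times10^{-5}$&$1.1\times10^{-7}$&0.14&0.26
\end{tabular}
\end{ruledtabular}
\end{table}

The inequality (\ref{Fbound}) is an exact property of Eqs.~(\ref{zeta})--(\ref{Z33}). Those equations rest on momentum averaging and classical statistics, so the normalization of \Eq{YB} is uncertain by a factor of order one, which can be absorbed in $|\lambda|$. The form of \Eq{master} is more robust. It follows from the conservation of $Q$ by all fast reactions, and a momentum-dependent treatment would change the coefficients of its two commutator terms but not their flavor structure.

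\section{Experimental Tests}\label{tests}

The new doublets are pair-produced through their gauge couplings, however small $y$ and $\lambda_i$ may be. The states $\Phi_{1,2}$ decay promptly, with widths of order $10^{-9}$ GeV, and almost always to a lepton and $N$. The heavy neutrino is therefore produced with an electroweak cross section, although its mixing with the light neutrinos is tiny. It decays through that mixing to $\ell^\pm W^\mp$, $\nu Z$ or $\nu h^0$, where $h^0$ is the SM Higgs boson. One resulting process is
\beq
q\bar q\to\Phi_1^+\Phi_1^-\to(\ell^+N)(\ell^-N)\to\ell^+\ell^-\,\ell^\pm\ell^\pm\,W^\mp W^\mp~.
\eeq
If the $W$ bosons decay hadronically, this final state visibly violates lepton number, and both $M_N$ and $M_1$ can be reconstructed.

The doublet that stored the asymmetry must be long-lived. Its neutral member decays through the coupling $\rho\lambda_1$, with
\beq
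\Gamma(\Phi_3\to\Phi_1h^0)=\frac{\rho^2|\lambda_1|^2v^2}{8\pi M_3}\,\frac{2p}{M_3}~,
\eeq
where $p$ is the decay momentum. For the middle row of Table~\ref{tab}, $c\tau\simeq10\ \mathrm{cm}/\rho^2$. With $\rho=0.1$ the width is a thousand times smaller than $H$ at sphaleron decoupling, yet the decay is complete long before nucleosynthesis. At a collider, $\Phi_3$ would appear as missing energy or as a displaced Higgs boson accompanied by leptons.

Existing multilepton searches may already constrain the example of \Eq{bench}, and we have not recast them. The mechanism does not depend on that particular spectrum. Doubling all the scalar masses at fixed $\kappa$ lowers the prefactor in \Eq{YB} by only a quarter and halves the bound on $W$.

\section{Conclusions}

A single heavy neutrino at the electroweak scale, with CP violation in scalar quartic couplings, can account for the baryon asymmetry without any degeneracy among the physical masses. The production of $N$ drives flavor coherence among three new doublets, and their thermal mass matrix turns it into the asymmetry of \Eq{YX}. That asymmetry resides in a doublet that does not couple to $N$, and it survives to be converted into lepton and baryon number at the electroweak scale.

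As in Ref.~\cite{KS}, one singlet gives mass to only one light neutrino, and the second observed mass splitting must have another origin. Any source that involves only $L$ and $\phi$ at low energy, such as the dimension-five operator, leaves \Eq{conv} unchanged. We have not determined whether some variant can work with three doublets in all. A complete leading-order calculation of $\gamma$ and $\xi$ would sharpen the values in Table~\ref{tab}.

\appendix
\section{Reaction rates}

With Maxwell-Boltzmann statistics, define
\beq
J(M)=\int\frac{d^3p}{(2\pi)^32E}\,e^{-E/T}=\frac{MT\,K_1(M/T)}{4\pi^2}~.
\eeq
A massless $2\to2$ reaction has rate density $S\,J(0)^2/8\pi=S\,T^4/128\pi^5$. Here $S$ is the squared amplitude, summed over internal states and averaged over angles. In the amplitudes below, $s,t,u$ are Mandelstam variables. We use $g^2=0.36$ and $g'^2=0.15$, appropriate to $T\sim10^6$ GeV, and write $\hat g^2=3g^2+g'^2=1.23$.

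\emph{The coefficient $\gamma$.} By U(3) symmetry it is enough to consider a diagonal, traceless $P$. Elastic scattering does not change it. Three classes of $\Phi_a\bar\Phi_a$ annihilation do.

For two gauge bosons, the summed squared amplitude is $8\sum_{AB}\Tr\,|T^AT^Bu/s+T^BT^At/s|^2$, with the couplings included in the generators. With the factor $1/2$ for identical particles, this gives $S=\hat g^4/2-2g^4$.

For a Weyl fermion pair, the angular factor $4ut/s^2$ averages to $2/3$. The group factor summed over the SM is $9g^4+5g'^4$.

For another pair of doublets, the factor $(t-u)^2/s^2$ averages to $1/3$, and the group factor is $(3g^4+g'^4)/4$. The doublet $\phi$ counts once. The other $\Phi_b$ count three times, since $\sum_b(P_{aa}-P_{bb})=3P_{aa}$.

Each annihilation removes two particles, and the equilibrium density of $\Phi_a$ is $2T^3/\pi^2$. Hence $\gamma=S_{\rm tot}/128\pi^3$, or
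\beq
\gamma_{2\to2}=\frac{\frac12\hat g^4+5g^4+\frac{11}{3}g'^4}{128\pi^3}=3.7\times10^{-4}~.
\eeq
Nearly collinear conversion of a gauge boson into $\Phi\bar\Phi$ enters at the same order in the couplings. This is the main reason for the range of $\gamma$ in Table~\ref{tab}.

\emph{The coefficients $\Gamma_N$ and $\xi$.} Besak and B\"odeker \cite{BB} computed the leading-order rate density for producing a relativistic $N$. Without the top-quark term, which is absent for $\Phi$, their $2\to2$ result is
\beq
\frac{y^2T^4}{1536\pi}\,\hat g^2\left(\ln\frac{1}{\hat g^2}+3.17\right)=7.6\times10^{-4}\,y^2T^4~.
\eeq
Their collinear $1\leftrightarrow2$ contribution is about $6\times10^{-4}y^2T^4$ at our temperatures. It was computed for the SM doublet, but they find only a weak dependence on the scalar mass, and we adopt it. Dividing the sum by $n_N^{eq}=2T^3/\pi^2$ gives $\Gamma_N\simeq6.7\times10^{-3}y^2T$. An error here only shifts the value of $y$ that corresponds to a given $\kappa$.

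The only $2\to2$ reaction that creates a scalar is $VL\to\bar\Phi N$, where $V$ is a gauge boson. Its squared amplitude is $y^2\hat g^2(-u/s)$. Together with its conjugate it contributes $y^2\hat g^2T^4/128\pi^5=0.3\times10^{-4}y^2T^4$.

Among the collinear reactions, only $L\to\bar\Phi N$ creates a scalar. When the quartic couplings are negligible, $\Phi$ and $L$ have equal thermal masses. The integral equation of Ref.~\cite{BB}, its Eqs.~(13) and (17), is then symmetric under exchange of the two. Let $k$ be the energy of $N$ and $\omega$ that of the other daughter. By Eq.~(12) of that paper, the ratio of $L\to\bar\Phi N$ to $\Phi\to\bar LN$ is
\beq
\frac{\omega\coth(\omega/2T)}{(k+\omega)\coth[(k+\omega)/2T]}<1~.
\eeq
The collinear reactions therefore destroy more scalars than they create. Setting their net effect to zero gives $\xi\gtrsim(7.6-2\times0.3)/(7.6+6)\simeq0.5$.

\emph{The washout exponent.} Write the $X$-violating interaction as $(\Phi^\dagger\Phi)(\Phi^\dagger\Lambda\Phi)$. The traceless $6\times6$ matrix $\Lambda$ acts on flavor and isospin, and $\Tr\,\Lambda^2=4|\lambda|^2$. Up to a sign, the amplitude for $ij\to kl$ is
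\beq
\Lambda_{ki}\delta_{lj}+\Lambda_{li}\delta_{kj}+\delta_{ki}\Lambda_{lj}+\delta_{li}\Lambda_{kj}~.
\eeq
Its square sums to $(4\cdot6+8)\Tr\,\Lambda^2=128|\lambda|^2$. The channels $\Phi\Phi$, $\bar\Phi\bar\Phi$ and $\Phi\bar\Phi$ have symmetry factors $\frac14$, $\frac14$ and 1, for a total of $192|\lambda|^2$. Decays into three scalars are closed, since $M_2<3M_1$.

Each reaction changes $X$ by one unit. Hence either it or its inverse, which has the same equilibrium rate, has a $\Phi_3$ or $\bar\Phi_3$ in the initial state. The other incoming particle has mass at least $M_1$, and the final-state phase space is at most $1/8\pi$. The total rate density therefore satisfies
\beq
{\cal R}\le\frac{192|\lambda|^2}{8\pi}\,J(M_3)J(M_1)~.
\eeq
Let $n_3$ be the density of $\Phi_3$ plus $\bar\Phi_3$. Then $X$ relaxes at the rate ${\cal R}/2n_3$, and $\langle1/2E\rangle\le1/4T$ gives $J(M_3)\le n_3/16T$. Thus
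\beq
W\le\int_0^\infty\frac{M_0\,dT}{T^3}\;\frac{3|\lambda|^2}{16\pi^3}\,M_1K_1(M_1/T)
=\frac{3|\lambda|^2M_0}{16\pi^3M_1}\int_0^\infty dz\,zK_1(z)~.
\eeq
The last integral equals $\pi/2$, which gives \Eq{W}.

\end{document}
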